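\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Dimensional Sum-product Via Rich Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sum-product theorem of He and Starchenko for
fields with a continuous real dimension. The subfield is built from the
additive hypothesis alone, as the set of slopes of rich lines in
$X\times X$, and the multiplicative hypothesis is then used once. The proof
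needs no Pl\"unnecke--Ruzsa inequality, Balog--Szemer\'edi--Gowers lemma or
Katz--Tao lemma. It also shows that $X$ lies in a dilate of the subfield,
apart from a set of dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

The sumset and the product set of a subset $A$ of a field are
\[A+A=\{a+b: a,b\in A\},\qquad AA=\{ab: a,b\in A\}.\]
In the integers, one of the two is always much larger than $A$.

\begin{theorem}[Erd\H{o}s--Szemer\'edi \cite{ES}]
For some absolute $c,\epsilon>0$, every finite set $A$ of integers has
$\max(|A+A|,|AA|)\geq c|A|^{1+\epsilon}$.
\end{theorem}

A dilate of a finite subfield grows under neither operation. Bourgain, Katz
and Tao showed that, among large subsets of finite fields, this is
essentially the only example.

\begin{theorem}[{\cite[Theorem 4.3]{BKT}}]\label{bkt}
Let $0<\eta<1$, let $F$ be a finite field, and let $A\subseteq F$ satisfy
$|A|>|F|^\eta$ and $\max(|A+A|,|AA|)\leq M|A|$, with $M$ large. Then there
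are a subfield $G$ and $\xi\neq0$ with $|G|\leq M^{C}|A|$ and
$|A\setminus\xi G|\leq M^{C}$, where $C$ depends only on $\eta$.
\end{theorem}

He and Starchenko \cite{HS} proved a version in which cardinality is
replaced by an abstract dimension and the subfield is definable. The purpose
of this note is to give a simpler proof of their main theorem.

\begin{theorem*}[Theorem~\ref{main}]
Let $F$ be a sufficiently saturated expansion of a field, with a continuous
real dimension $\delta$. Suppose that $X\subseteq F$ is type-definable over
a small set $A$ and $0<\delta(X+X)=\delta(XX)=\delta(X)<\infty$. For every
generic type $p$ on $X$ over $A$, the set $K=\frac{p-p}{p-p}$ is a definable
subfield with $\delta(K)=\delta(X)$. Moreover, $\delta(X\setminus aK)=0$ for
every $a\models p$.
\end{theorem*}

The last assertion, an analogue of the covering in Theorem~\ref{bkt}, is not
stated in \cite{HS}. The same argument gives the other theorem of that paper.

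\begin{theorem*}[Theorem~\ref{nonsym}]
If $Y\subseteq F$ is type-definable and $0<\delta(YY-Y)=\delta(Y)<\infty$,
then $\frac{Y-Y}{Y-Y}$ is a definable subfield of dimension $\delta(Y)$.
\end{theorem*}

The proof in \cite{HS} develops dimensional forms of Ruzsa's triangle
inequality, the Pl\"unnecke--Ruzsa inequality, the
Balog--Szemer\'edi--Gowers lemma and the Katz--Tao lemma, and only then
constructs the field. The finitary treatments \cite{BKT,TV,Tao,Green} also
depend on estimates for iterated sumsets. We construct the field first, and
never estimate a sumset with more than two summands. There are three steps.
\begin{enumerate}
\item If a line of slope $x$ meets $X\times X$ in dimension $\delta(X)$, then
$\delta(X-xX)\leq\delta(X)$ (Lemma~\ref{rich}).
\item The elements $x$ satisfying this inequality form a field $K$. Given
$x,y\in K$, a single solution of $b-xa=d-xc$ in $X$ exhibits such lines of
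slopes $y-x$ and $1-\frac xy$ (Lemma~\ref{field}).
\item Since $XX$ is small, $X\cap bK$ is large for each $b\in X$ of positive
dimension. Since $X+X$ is small, all these sets $bK$ coincide
(Theorem~\ref{main}).
\end{enumerate}

Several ingredients are known. The set $K$ is, up to a sign, the one used in
\cite{HS}, and it goes back to \cite[Proposition 3.3]{BKT} and
\cite[\S3]{Tao}. Step (1) is the count behind Ruzsa's triangle inequality;
compare rule (iv) of the Ruzsa calculus in \cite[\S2]{Green}. Step (3) starts
from large intersections of dilates, as does Bourgain's proof of the
Katz--Tao lemma (see \cite[\S2]{Tao} and \cite[\S5]{Green}).
Lemma~\ref{collision} is a standard device, used in \cite{HS} and
\cite[\S3]{Green}, and Lemma~\ref{wagner} is Wagner's. What we contribute is
the argument for step (2) and the order of the steps. That argument is in the
spirit of the configurations of Katz and Tao \cite{KT} and of the
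combination of rich lines in \cite{BC}, but we do not know an earlier
occurrence of it. Everything needed for the two theorems is proved below from
the axioms.

\section{Continuous Real Dimension}

We use the setting of \cite{HS}. Let $F$ be an expansion of a field which is
$\kappa$-saturated for some uncountable $\kappa$ larger than the size of the
language. Sets of size less than $\kappa$ are called \emph{small}.

\begin{definition}
A \emph{continuous real dimension} assigns to each definable set a value
$\delta\in\R_{\geq0}\cup\{\infty\}$, subject to the following axioms.
\begin{itemize}
\item[(A1)] $\delta(X\cup Y)=\max(\delta(X),\delta(Y))$. In particular,
$\delta$ is monotone.
\item[(A2)] $\delta(X\times Y)=\delta(X)+\delta(Y)$ for nonempty $X,Y$.
\item[(A3)] Finite sets have dimension $0$.
\item[(A4)] If $f\colon X\to Y$ is a definable surjection of nonempty sets,
then
\[\delta(Y)+\inf_{y\in Y}\delta(f^{-1}(y))\leq\delta(X)\leq
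\delta(Y)+\sup_{y\in Y}\delta(f^{-1}(y)).\]
\item[(A5)] Given a formula $\phi(x,y)$ and reals $s<t$, some
$\emptyset$-definable set contains every $b$ with $\delta(\phi(x,b))\leq s$
and no $b$ with $\delta(\phi(x,b))\geq t$.
\end{itemize}
\end{definition}

By (A5), $\delta(\phi(x,b))$ depends only on $\tp(b)$. For a set $Z$ that is
type-definable over a small set $B$, let $\delta(Z)$ be the infimum of the
dimensions of its definable supersets. By compactness, $B$-definable
supersets suffice. We identify a type with its set of realizations and put
$\delta(a/B)=\delta(\tp(a/B))$. An element $z\in Z$, or its type over $B$, is
\emph{generic over $B$} if $\delta(z/B)=\delta(Z)$.

The next facts are standard (see \cite{Hru,HS}). We prove them for
completeness.

\begin{proposition}\label{basic}
Let $a,b$ be finite tuples and let $B,C$ be small.
\begin{enumerate}
\item (Existence) Every nonempty set type-definable over $B$ has an element
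that is generic over $B$.
\item (Additivity) $\delta(a,b/B)=\delta(b/B)+\delta(a/B,b)$.
\item (Monotonicity) If $B\subseteq\dcl(C)$, then
$\delta(a/C)\leq\delta(a/B)$.
\item If $a\in\dcl(B,b)$, then $\delta(b/B)=\delta(a/B)+\delta(b/B,a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (A1), such a set $Z$ is not covered by finitely many $B$-definable sets
of dimension less than $\delta(Z)$. By saturation, some element of $Z$ avoids
them all.

(2) Write $Z_y=\{x:(x,y)\in Z\}$. Let $t>\delta(a/B,b)$ be real, and take a
$B$-definable $Z\ni(a,b)$ with $\delta(Z_b)<t$. By (A5), $\delta(Z_y)<t$ for
all $y$ in some $B$-definable $D\ni b$. If $W$ is $B$-definable and
$b\in W\subseteq D$, then by (A4) the part of $Z$ over $W$ has dimension at
most $\delta(W)+t$. Hence $\delta(a,b/B)\leq\delta(b/B)+t$.

Conversely, let $s<\delta(a/B,b)$ and let $Z\ni(a,b)$ be any $B$-definable
set. By (A5), $\delta(Z_y)>s$ for all $y$ in some $B$-definable $W\ni b$,
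which we may take inside the projection of $Z$. By (A4),
$\delta(Z)\geq\delta(W)+s\geq\delta(b/B)+s$.

(3) The type of $a$ over $C$ implies its type over $B$.

(4) By (A4), the order of a tuple does not affect its dimension. Expand
$\delta(a,b/B)$ by (2) in both orders, and note that $\delta(a/B,b)=0$.
\end{proof}

It follows that (A2), and invariance under definable bijections, hold for
type-definable sets as well.

\begin{example}[{\cite{Hru}, \cite[\S2]{BB}}]\label{pf}
Let $\mathbf F=\prod_{\mathcal U}F_n$ be a non-principal ultraproduct of
countably many fields, and let $X_n\subseteq F_n$ be finite with
$|X_n|\to\infty$. The \emph{coarse pseudo-finite dimension} of a nonempty
internal set $\prod_{\mathcal U}Z_n$ is
$\lim_{\mathcal U}\log_{|X_n|}|Z_n|$. It satisfies the axioms in a suitable
countable language naming internal sets, among them
$\mathbf X=\prod_{\mathcal U}X_n$. Here we may take $\kappa=\aleph_1$.
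\end{example}

\section{Conventions}

Parameter sets are small. When we \emph{work over} $B$, we omit $B$ from the
notation for dimensions, genericity and definable closure. Inside
$\delta(\cdot)$, a slash always introduces parameters and never denotes
division. Proposition~\ref{basic} is used without further mention.

Operations on subsets of $F$ are taken elementwise, and zero denominators are
discarded. Thus
\[xV=\{xv:v\in V\},\qquad
\frac{U-U}{V-V}=\Bigl\{\frac{u-u'}{v-v'}: u,u'\in U,\ v,v'\in V,\
v\neq v'\Bigr\}.\]
By saturation, these operations preserve type-definability. The axioms are
unchanged when $\delta$ is multiplied by a positive constant, so any one set
of positive finite dimension may be assumed to have dimension $1$.

\section{Cauchy--Schwarz Lemma}

The following is the usual form of the Cauchy--Schwarz inequality for types.

\begin{lemma}\label{cs}
Let $z$ be a tuple with $\delta(z/B)<\infty$, and let $f$ be a $B$-definable
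function. There is $z'\models\tp(z/B)$ with $f(z')=f(z)$ and
\[\delta(z'/B,z)=\delta(z/B)-\delta(f(z)/B).\]
\end{lemma}

\begin{proof}
The type $\tp(z/B,f(z))$ has dimension $\delta(z/B)-\delta(f(z)/B)$. Take $z'$
generic in it over $B,z$.
\end{proof}

\begin{lemma}\label{collision}
Let $U,V\subseteq F$ be nonempty type-definable sets and let $x\in F$. If
$\delta(U-xV)<\delta(U)+\delta(V)<\infty$, then $x\in\frac{U-U}{V-V}$.
\end{lemma}

\begin{proof}
Work over $x$ and parameters for $U,V$. Lemma~\ref{cs}, applied to a generic
$(u,v)\in U\times V$, gives $(u',v')\in U\times V$ with $u'-xv'=u-xv$ and
$\delta(u',v'/u,v)>0$. The two pairs are distinct, so $v\neq v'$ and
$x=\frac{u-u'}{v-v'}$.
\end{proof}

\section{Rich Lines}\label{sec:rich}

Throughout this section, $X\subseteq F$ is type-definable over $A$ and
\begin{equation}\label{hyp}
\delta(X)=1,\qquad \delta(X+\lambda X)\leq1\quad
\text{for some nonzero }\lambda\in\dcl(A).
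\end{equation}
For the main theorem, $\lambda=1$. We define
\[K=\{x\in F:\delta(X-xX)\leq1\}.\]
By compactness, $\delta(X-xX)$ is the infimum of $\delta(D-xD)$ over the
$A$-definable sets $D\supseteq X$. So whether $x$ lies in $K$ depends only on
$\tp(x/A)$.

We first show that $K$ contains the slope of every \emph{rich} line, meaning
a line that meets $X\times X$ in dimension $1$.

\begin{lemma}\label{rich}
Let $B\supseteq A$ and $x,t\in\dcl(B)$. If there is $u\in X$ with $xu+t\in X$
and $\delta(u/B)\geq1$, then $x\in K$.
\end{lemma}

\begin{proof}
Work over $B$. The set $L=\{v\in X:xv+t\in X\}$ has dimension $1$, as it
contains $u$. Choose $a,b\in X$ such that $w=b-xa$ is generic in $X-xX$, and
then choose $v\in L$ generic over $a,b$. Both coordinates of
\[z=(z_1,z_2)=\bigl(a+\lambda v,\ b+\lambda(xv+t)\bigr)\]
lie in $X+\lambda X$. We have $w=z_2-xz_1-\lambda t\in\dcl(z)$ and
$v\in\dcl(z,a)$. Therefore
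\[2\geq\delta(z)=\delta(w)+\delta(z/w)\geq\delta(w)+\delta(z/a,b)
\geq\delta(w)+\delta(v/a,b)=\delta(w)+1.\]
Hence $\delta(X-xX)=\delta(w)\leq1$.
\end{proof}

\begin{lemma}\label{field}
The set $K$ is a subfield of $F$, and $\delta(x/A)\leq1$ for all $x\in K$.
\end{lemma}

\begin{proof}
The diagonal is rich, so $1\in K$. Let $x,y\in K$, put $B=A\cup\{x,y\}$, and
take $(a,b)$ generic in $X\times X$ over $B$. Since $\delta(b-xa/B)\leq1$,
Lemma~\ref{cs} gives $(c,d)\in X\times X$ with $\delta(c,d/B,a,b)\geq1$ and
$d-xc=b-xa$. Thus
\begin{equation}\label{quad}
b-d=x(a-c),\qquad \delta(a,b,c,d/B)\geq3.
\end{equation}

Put $t=b-ya$ and $C=B\cup\{c,t\}$. As $c\in X$ and $t\in X-yX$, we have
$\delta(c,t/B)\leq2$, and so $\delta(a,b,c,d/C)\geq1$. Now
\[b=ya+t,\qquad d=(y-x)a+(t+xc).\]
The whole quadruple therefore lies in $\dcl(C,a)$, which forces
$\delta(a/C)\geq1$. Lemma~\ref{rich}, applied over $C$ to the second equation,
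gives $y-x\in K$. If $y\neq0$, then $a=\frac{b-t}{y}$, so
$\delta(b/C)\geq1$ and
\[d=\Bigl(1-\frac xy\Bigr)b+x\Bigl(c+\frac ty\Bigr).\]
Lemma~\ref{rich} now gives $1-\frac xy\in K$. We have shown that $K$ contains
$1$, is closed under subtraction, and contains
$\frac xy=1-(1-\frac xy)$. So it is a subfield.

Finally, $a\neq c$, since otherwise $(c,d)=(a,b)$. By \eqref{quad},
$x\in\dcl(a,b,c,d)$ and
\[4\geq\delta(a,b,c,d/A)=\delta(x/A)+\delta(a,b,c,d/A,x)
\geq\delta(x/A)+3.\qedhere\]
\end{proof}

\section{Main Theorem}

Both theorems will follow once a large part of $X$ is placed in a dilate of
$K$. For definability we recall Wagner's lemma, with his proof.

\begin{lemma}[{\cite[Proposition 3.1]{Wagner}}]\label{wagner}
A type-definable subfield $R\subseteq F$ with $0<\delta(R)<\infty$ is
definable.
\end{lemma}

\begin{proof}
Take a definable $W\supseteq R$ with $\delta(W)<2\delta(R)$. By compactness
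there is a definable $D\supseteq R$ with $D-DD\subseteq W$. If $x\in D$, then
$R-xR\subseteq W$, so $x\in\frac{R-R}{R-R}=R$ by Lemma~\ref{collision}. Hence
$R=D$.
\end{proof}

\begin{lemma}\label{identify}
Let $X,A,K$ be as in Section~\ref{sec:rich}. Suppose that $U\subseteq X$ is
type-definable over $A$, that $\delta(U)=1$, and that $U\subseteq\xi K$ for
some $\xi\neq0$. Then $K=\frac{U-U}{U-U}$, and $K$ is definable of dimension
$1$.
\end{lemma}

\begin{proof}
Since $K$ is a field, $\frac{U-U}{U-U}\subseteq K$. Conversely, if $x\in K$,
then $\delta(U-xU)\leq1<2$, and $x\in\frac{U-U}{U-U}$ by
Lemma~\ref{collision}. In particular, $K$ is type-definable over $A$. We have
$\delta(K)\leq1$ by Lemma~\ref{field}, and $\delta(K)\geq1$ because
$\xi^{-1}U\subseteq K$. Now apply Lemma~\ref{wagner}.
\end{proof}

\begin{theorem}\label{nonsym}
If $Y\subseteq F$ is type-definable and $0<\delta(YY-Y)=\delta(Y)<\infty$,
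then $\frac{Y-Y}{Y-Y}$ is a definable subfield of dimension $\delta(Y)$.
\end{theorem}

\begin{proof}
Assume $\delta(Y)=1$. For each $y\in Y$ we have $Y-yY\subseteq-(YY-Y)$, so
$\delta(Y-yY)\leq1$. Fix a nonzero $y_0\in Y$ and add it to the parameters.
Then \eqref{hyp} holds with $X=Y$ and $\lambda=-y_0$, and $Y\subseteq K$.
Apply Lemma~\ref{identify} with $U=Y$ and $\xi=1$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $X\subseteq F$ is type-definable over $A$ and
$0<\delta(X+X)=\delta(XX)=\delta(X)<\infty$. For every generic type $p$ on $X$
over $A$, the set $K=\frac{p-p}{p-p}$ is a definable subfield with
$\delta(K)=\delta(X)$. Moreover, $\delta(X\setminus aK)=0$ for every
$a\models p$.
\end{theorem}

\begin{proof}
Assume $\delta(X)=1$ and work over $A$. Then \eqref{hyp} holds with
$\lambda=1$. Let $K$ denote the field of Section~\ref{sec:rich}. We will show
that it equals $\frac{p-p}{p-p}$.

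\medskip
\noindent\textbf{Claim.} If $b\in X$ and $\beta=\delta(b)>0$, then $X\cap bK$
contains a type-definable set $V_b$ with $\delta(V_b)\geq\beta$.

\begin{proof}[Proof of the claim]
Take $u\in X$ generic over $b$. Then $\delta(b,u)=1+\beta$, while the product
$bu$ has dimension at most $\delta(XX)=1$. Lemma~\ref{cs} gives
$(b',u')\models\tp(b,u)$ with $b'u'=bu$ and $\delta(b',u'/b,u)\geq\beta$.
Since $\beta>0$, both $b$ and $b'$ are nonzero, and $u'=\frac{b}{b'}u$. Hence
$\delta(b'/b,u)\geq\beta$, and
\[\delta(u/b,b')=\delta(b,u,b')-\delta(b,b')\geq(1+2\beta)-2\beta=1.\]
Lemma~\ref{rich}, applied over $A,b,b'$ with $t=0$, gives
$\frac{b}{b'}\in K$, so $b'\in bK$. Let $V_b=\tp(b'/b)$. It has dimension at
least $\beta$, and it lies in $X\cap bK$ because membership in $K$ depends
only on the type over $A$.
\end{proof}

Fix $a\models p$, and let $b\in X$ have $\delta(b)>0$. Then
\[\delta(V_a+V_b)\leq\delta(X+X)=1<\delta(V_a)+\delta(V_b).\]
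Lemma~\ref{collision} with $x=-1$ gives
$-1\in\frac{V_a-V_a}{V_b-V_b}\subseteq\frac abK$, that is, $b\in aK$.

In particular $p\subseteq aK$. By Lemma~\ref{identify}, $K=\frac{p-p}{p-p}$ is
definable of dimension $1$. Lastly, $X\setminus aK$ is type-definable over
$a$, and each of its elements $b$ has $\delta(b/a)\leq\delta(b)=0$. So
$\delta(X\setminus aK)=0$.
\end{proof}

As in \cite{HS}, Example~\ref{pf} turns the theorem into a statement about
finite sets. For effective bounds see \cite[Theorem 2.55]{TV}.

\begin{corollary}
For every $r\in(0,1)$ there are $s>0$ and $N$ with the following property. If
$S$ is a finite subset of a field, $|S|\geq N$ and
$\max(|S+S|,|SS|)\leq|S|^{1+s}$, then there are a subfield $E$ and $\xi\neq0$
such that
\[|S|^{1-r}\leq|E|\leq|S|^{1+r},\qquad|S\setminus\xi E|\leq|S|^r,\]
and $S'=S\cap\xi E$ satisfies $|S'|\geq|S|^{1-r}$ and
$E=\frac{S'-S'}{S'-S'}$.
\end{corollary}

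\begin{proof}
If this fails for some $r$, choose for each $n\geq2$ a counterexample
$X_n\subseteq F_n$ with $s=\frac1n$ and $N=n$. In Example~\ref{pf},
$\delta(\mathbf X)=\delta(\mathbf X+\mathbf X)=\delta(\mathbf X\mathbf X)=1$.
Take $p,a,K$ as in Theorem~\ref{main}, and put $\mathbf X'=\mathbf X\cap aK$.
Then $\delta(K)=\delta(\mathbf X')=1$ and $\delta(\mathbf X\setminus aK)=0$.
Also $K=\frac{\mathbf X'-\mathbf X'}{\mathbf X'-\mathbf X'}$, because
$p\subseteq\mathbf X'\subseteq aK$. All these sets are definable. By \L o\'s's
theorem, the coordinates of $K$ and $a$ serve as $E$ and $\xi$ for
$\mathcal U$-almost all $n$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bays and E.~Breuillard, \emph{Projective geometries arising
from Elekes--Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54}
(2021), 627--681.

\bibitem{BC} E.~Borenstein and E.~Croot, \emph{On rich lines in grids},
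arXiv:0807.2420.

\bibitem{BKT} J.~Bourgain, N.~Katz and T.~Tao, \emph{A sum-product estimate in
finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004),
27--57.

\bibitem{ES} P.~Erd\H{o}s and E.~Szemer\'edi, \emph{On sums and products of
integers}, Studies in Pure Mathematics, Birkh\"auser, 1983, 213--218.

\bibitem{Green} B.~Green, \emph{Sum-product phenomena in $\mathbb F_p$: a
brief introduction}, arXiv:0904.2075.

\bibitem{HS} Y.~He and S.~Starchenko, \emph{Sum-product phenomenon via
dimension}, arXiv:2607.03384.

\bibitem{Hru} E.~Hrushovski, \emph{On pseudo-finite dimensions}, Notre Dame J.
Form. Log. \textbf{54} (2013), 463--495.

\bibitem{KT} N.~Katz and T.~Tao, \emph{Bounds on arithmetic projections, and
applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999),
625--630.

\bibitem{Tao} T.~Tao, \emph{The sum-product phenomenon in arbitrary rings},
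Contrib. Discrete Math. \textbf{4} (2009), no.~2, 59--82.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.

\bibitem{Wagner} F.~O.~Wagner, \emph{Dimensional groups and fields}, J. Symb.
Log. \textbf{85} (2020), 918--936.

\end{thebibliography}

\end{document}
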